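\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}

\title{A short proof of the phase transition and power-law decay\\ for the cooperative branching-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cooperative branching-coalescent is a system of coalescing random walks on $\Z$ in which two adjacent particles give birth at rate $\la$. Sturm and Swart proved that it has a phase transition, and that for $\la<1/2$ its density and its survival probability decay like $t^{-1/2}$. We give short proofs of both theorems. A supermartingale, obtained by summing a solution of the heat equation over the gaps between particles, shows that for every $\la<1$ and at all times, both quantities are at most $1/(1-\la)$ times their values for the system without branching. No dual process is needed. For large $\la$, a tiling of space-time compares the system directly with independent oriented site percolation.
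\end{abstract}

\section{Introduction and main results}

\subsection{Definition of the model}

We study the following particle system, introduced by Sturm and Swart \cite{SS15}. Its state is the set $\eta\subset\Z$ of occupied sites. Fix $\la\geq0$. For $i\in\Z$ and $\sigma\in\{-1,+1\}$, let $J(i,\sigma)$ and $B(i,\sigma)$ be independent Poisson subsets of $(0,\infty)$ with intensities $1/2$ and $\la/2$. Their points trigger jumps and births:
\begin{equation}\label{rules}
\begin{array}{lll}
\text{at times in }J(i,\sigma), & \text{if }i\in\eta, & \eta\mapsto(\eta\setminus\{i\})\cup\{i+\sigma\},\\[3pt]
\text{at times in }B(i,\sigma), & \text{if }\{i-\sigma,i\}\subset\eta, & \eta\mapsto\eta\cup\{i+\sigma\}.
\end{array}
\end{equation}
We write $\eta^A_t$ for the state at time $t$ when the initial state is $A$, and call this process the \emph{cooperative branching-coalescent}.

The rules make sense for infinite $A$ as well. An event at $i$ involves only the sites $i-1,i,i+1$. For each $t$, there are a.s.\ infinitely many sites on both sides of the origin that are involved in no event up to time $t$, and these cut $\Z$ into finite pieces that do not interact. Writing $[a,b]$ for intervals of integers, we see in the same way that
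\begin{equation}\label{local}
\P\big[0\in\eta^{[-R,R]}_t\big]\longrightarrow\P\big[0\in\eta^\Z_t\big]\qquad\text{as }R\to\infty.
\end{equation}
Note that a nonempty state never becomes empty, and that a lone particle stays alone.

\subsection{Basic facts}

\begin{lemma}[Monotonicity]\label{Lmon}
If $A\subset A'$ and $\la\leq\la'$, then the process $\eta$ with rate $\la$ started in $A$ and the process $\eta'$ with rate $\la'$ started in $A'$ can be coupled so that $\eta_t\subset\eta'_t$ for all $t$.
\end{lemma}

\begin{proof}
Use the same Poisson sets for both, and give $\eta'$ extra birth events. Both maps in \eqref{rules} preserve inclusion, and births remove no particles.
\end{proof}

The next lemma allows us to study the density through finite systems.

\begin{lemma}[Finite initial states]\label{Lfin}
For $n\geq1$ and $t\geq0$, the random variable $\sup_{s\leq t}|\eta^{[1,n]}_s|$ has finite mean, and
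\[
\P\big[0\in\eta^\Z_t\big]=\lim_{n\to\infty}\frac1n\,\E\big|\eta^{[1,n]}_t\big|.
\]
\end{lemma}

\begin{proof}
Start a marker at $n$, and move it from $i$ to $i+1$ at the times in $J(i,+1)\cup B(i,+1)$. Start a second marker at $1$ and move it to the left in the same way. All particles stay in the interval between the markers, and by time $t$ each marker has made a Poisson number of steps with mean $(1+\la)t/2$. This proves the first claim. Together with Lemma~\ref{Lmon} and translation invariance, it also gives
\[
(n-2R)\,\P\big[0\in\eta^{[-R,R]}_t\big]\leq\E\big|\eta^{[1,n]}_t\big|\leq n\,\P\big[0\in\eta^\Z_t\big]+(1+\la)t.
\]
Divide by $n$, let $n\to\infty$, and use \eqref{local}.
\end{proof}

As for every monotone particle system, the law of $\eta^\Z_t$ converges weakly to an invariant law $\bar\nu_\la$ that stochastically dominates all invariant laws; see \cite[Theorem~III.2.3]{Lig85} and \cite[Chapter~5]{Swa17}. This \emph{upper invariant law} is called \emph{nontrivial} if $\bar\nu_\la(\{\varnothing\})=0$. Put
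\[
\theta(\la):=\bar\nu_\la(\{A:0\in A\})=\lim_{t\to\infty}\P\big[0\in\eta^\Z_t\big],
\qquad
\psi(\la):=\P\big[|\eta^{\{0,1\}}_t|\geq2\text{ for all }t\geq0\big].
\]
Both functions are nondecreasing by Lemma~\ref{Lmon}. The process \emph{survives} if $\psi(\la)>0$ and \emph{dies out} otherwise.

\subsection{Main results}

The following two theorems contain the two main results of \cite{SS15}, which are Theorems~3 and~4 there.

\begin{theorem}[Phase transition]\label{Tphase}
There are $\la_{\rm c},\la'_{\rm c}$ with $1\leq\la_{\rm c},\la'_{\rm c}\leq200$ such that:
\begin{itemize}
\item[\rm(a)] $\bar\nu_\la=\delta_\varnothing$ if $\la<\la_{\rm c}$, and $\bar\nu_\la$ is nontrivial if $\la>\la_{\rm c}$;
\item[\rm(b)] the process dies out if $\la<\la'_{\rm c}$, and survives if $\la>\la'_{\rm c}$.
\end{itemize}
\end{theorem}

Let $S$ be the random walk on $\Z$, started at $0$, that steps in each direction at rate one. Set $q(t):=\P[S_t\in\{0,1\}]$. By the local central limit theorem \cite[Theorem~2.5.6]{LL10},
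\begin{equation}\label{qasym}
q(t)\sim(\pi t)^{-1/2}\qquad\text{as }t\to\infty.
\end{equation}

\begin{theorem}[Decay rate]\label{Tdecay}
Let $r(t)$ denote either $\P\big[|\eta^{\{0,1\}}_t|\geq2\big]$ or $\P\big[0\in\eta^\Z_t\big]$. Then, for all $t\geq0$,
\begin{equation}\label{sandwich}
r(t)\geq q(t)\quad(\la\geq0)\qquad\text{and}\qquad r(t)\leq\frac{q(t)}{1-\la}\quad(0\leq\la<1).
\end{equation}
In particular, there are constants $c>0$ and $C<\infty$, independent of $\la$, such that
\begin{equation}\label{power}
r(t)\geq ct^{-1/2}\quad(\la\geq0,\ t\geq1)\qquad\text{and}\qquad r(t)\leq Ct^{-1/2}\quad(0\leq\la\leq\tfrac12,\ t>0).
\end{equation}
\end{theorem}

In \cite{SS15}, the lower bound in \eqref{power} is printed for all $t\geq0$. Since $r(t)\leq1$, it has to be read with $t$ bounded away from zero.

The idea behind the upper bound is to follow the gaps between consecutive particles. The length of a gap moves like $S$ until it hits zero. A gap of length one closes at rate one and triggers births at rate $\la$. Each birth adds at most one gap, of length one, and lengthens none. In the first moment, the births can therefore be paid for by granting a closing gap a new life at length one with probability $\la$. A gap then has $1/(1-\la)$ lives on average, which is the factor in \eqref{sandwich}. Section~\ref{Sdecay} turns this into a proof.

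\subsection{Discussion and earlier work}

Sturm and Swart derive their upper bound from a $t^{-3/2}$ estimate for the density of adjacent pairs. For this they construct a superdual process out of triples of backward random walks, determine the tail and the mean of the first meeting time of three walkers, and bound a series of convolution powers. The proof below needs none of these steps and no pointwise estimate for pairs. The only random walk that appears is $S$. It also extends the range from $\la<1/2$ to $\la<1$. Moreover, it gives a constant $C$ that is uniform in $\la<1/2$, as stated in \cite{SS15}, whereas the constant produced there is a multiple of $\sum_n(2\la)^nn^{5/2}$. We know of no other proof of the upper bound.

Several ingredients are borrowed. The comparison of the rates $1$ and $\la$ at an adjacent pair is the extinction argument of \cite[Section~2.1]{SS15}, and Lemma~\ref{Lgap} below is a weighted version of it. The lower bound is obtained, as in \cite{SS15}, by comparison with $\la=0$, where the decay is classical \cite{BG80}. That the gaps of coalescing walks obey a heat equation is the basis of the empty interval method of the physics literature \cite{BBD90,bA98}. With cooperative branching this equation is no longer closed, and our observation is that it survives as an inequality if the boundary condition is changed. Lyapunov functions built from block lengths have been used for other one-dimensional systems, for example in \cite{BFMP01}.

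For large $\la$, we follow \cite{SS15} in using the standard comparison with oriented percolation. There the comparison passes through a contact process with double deaths, its self-duality, and a domination theorem for dependent percolation. We choose disjoint blocks, which are independent from the start, so that these three steps can be omitted.

\subsection{Open problems}

Simulations in \cite{SS15} suggest that $\la_{\rm c}\approx\la'_{\rm c}\approx2.47$. Problem (P6) of that paper asks for $t^{-1/2}$ decay throughout the subcritical regime. Theorem~\ref{Tdecay} answers this for $\la<1$ only, and we do not address the conjecture $\la_{\rm c}=\la'_{\rm c}$. Recent work on the subcritical phase treats additive systems \cite{CS26}, and cooperative births combined with spontaneous deaths \cite{Dur26}. Neither class contains the present model with $\la>0$.

\section{Proof of the phase transition}\label{Sphase}

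We first record that extinction for $\la<1$ follows from Theorem~\ref{Tdecay}, whose proof in Section~\ref{Sdecay} does not use the present section. We then prove survival for large $\la$.

\subsection{Extinction}\label{Sext}

For $\la<1$, letting $t\to\infty$ in \eqref{sandwich} gives $\theta(\la)=\psi(\la)=0$.

\subsection{Survival}

Let $V:=\{(k,n)\in\Z\times\N:k+n\text{ is even}\}$, where $\N=\{0,1,\ldots\}$. In oriented site percolation, the points of $V$ are open independently with probability $p$. An \emph{open path} is a sequence of open points with steps of the form $(k,n)\to(k\pm1,n+1)$. Let $\vartheta(p)$ be the probability that an infinite open path starts at $(0,0)$. We use Liggett's bound \cite{Lig95}:
\begin{equation}\label{perc}
\vartheta(p)>0\qquad\text{for }p>3/4.
\end{equation}
(If one only wants finite critical values, the classical fact that $\vartheta(p)>0$ for $p$ close to one is enough \cite{Dur84}.)

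\begin{proposition}[Comparison with independent percolation]\label{Pperc}
Let $T>0$ and
\[
p:=e^{-4T}\Big(1-\big(1+\tfrac12\la T\big)e^{-\la T/2}\Big)^2.
\]
Then $\psi(\la)\geq\vartheta(p)$ and $\theta(\la)\geq\vartheta(p)$.
\end{proposition}

\begin{proof}
Put $D_k:=\{2k,2k+1\}$ and $Q_k:=D_k\cup D_{k+1}$. Call $(k,n)\in V$ open if, during the time interval $(nT,(n+1)T]$,
\begin{itemize}
\item[(i)] none of the eight sets $J(i,\sigma)$ with $i\in Q_k$ has a point;
\item[(ii)] some point of $B(2k+1,+1)$ precedes some point of $B(2k+2,+1)$;
\item[(iii)] some point of $B(2k+2,-1)$ precedes some point of $B(2k+1,-1)$.
\end{itemize}
These three events are independent. The first has probability $e^{-4T}$. Each of the other two has the probability that a sum of two independent exponential times with rate $\la/2$ is at most $T$. So $(k,n)$ is open with probability $p$. The boxes $Q_k\times(nT,(n+1)T]$ with $(k,n)\in V$ are disjoint, so different points are open independently.

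Suppose that $(k,n)$ is open and that $\eta_{nT}$ contains $D_k$ or $D_{k+1}$. By (i), no site of $Q_k$ is vacated during the time interval. By (ii) or (iii), the occupied pair fills the other two sites. Hence $\eta_{(n+1)T}\supset Q_k$. Since $Q_k$ shares a pair with each of $Q_{k-1}$ and $Q_{k+1}$, induction shows that
\begin{equation}\label{path}
\text{if $D_j\subset A$ and an open path leads from $(j,0)$ to $(k,n)$, then }Q_k\subset\eta^A_{(n+1)T}.
\end{equation}

Take $A=D_0=\{0,1\}$. If an infinite open path starts at $(0,0)$, then there are several particles at arbitrarily late times, and hence at all times. Thus $\psi(\la)\geq\vartheta(p)$.

Now take $A=\Z$ and $n$ even. By the reflection $(k,m)\mapsto(k,n-m)$, the probability that an open path leads from level $0$ to $(0,n)$ equals the probability that one leads from $(0,0)$ to level $n$, which is at least $\vartheta(p)$. By \eqref{path}, $\P[0\in\eta^\Z_{(n+1)T}]\geq\vartheta(p)$. Let $n\to\infty$.
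\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tphase}]
Let $\la_{\rm c}:=\inf\{\la:\theta(\la)>0\}$ and $\la'_{\rm c}:=\inf\{\la:\psi(\la)>0\}$. Both are at least one by Section~\ref{Sext}. For $\la=200$ and $T=1/20$ we have $p=e^{-1/5}(1-6e^{-5})^2>0.753$, so both are at most $200$ by Proposition~\ref{Pperc} and \eqref{perc}. Part (b) follows since $\psi$ is nondecreasing.

If $\la<\la_{\rm c}$, then $\theta(\la)=0$, so $\bar\nu_\la=\delta_\varnothing$ by translation invariance. If $\la>\la_{\rm c}$, then $\theta(\la)>0$, and we can write $\bar\nu_\la=a\delta_\varnothing+(1-a)\mu$ with $a=\bar\nu_\la(\{\varnothing\})<1$. Since $\bar\nu_\la$ and $\delta_\varnothing$ are invariant, so is $\mu$. Therefore $\mu$ is dominated by $\bar\nu_\la$, and its density $\theta(\la)/(1-a)$ is at most $\theta(\la)$. This forces $a=0$.
\end{proof}

\section{Decay of the density}\label{Sdecay}

\subsection{Sums over gaps}

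The \emph{gaps} of a finite set $A=\{a_0<\cdots<a_m\}$ are its $m$ pairs of consecutive points. For functions $\varphi$ on $\N$, put
\[
F_\varphi(A):=\sum_{j=1}^m\varphi(a_j-a_{j-1})
\qquad\text{and}\qquad
\Delta\varphi(g):=\varphi(g+1)+\varphi(g-1)-2\varphi(g)\quad(g\geq1).
\]
The value $\varphi(0)$ does not enter $F_\varphi$, but it does enter $F_{\Delta\varphi}$. Let $G$ be the generator of the process on finite nonempty sets.

\begin{lemma}[Gap inequality]\label{Lgap}
If $\varphi:\N\to[0,\infty)$ is nondecreasing and $\varphi(0)=\la\varphi(1)$, then
\[
GF_\varphi\leq F_{\Delta\varphi},
\]
with equality if $\la=0$.
\end{lemma}

\begin{proof}
Let $U$ be the number of gaps of length one in $A$. The jumps of its two endpoints lengthen a gap by one at rate one, and shorten it by one at rate one. A gap that reaches length zero disappears, so it then contributes $0$ to $F_\varphi$ instead of $\varphi(0)$. Summing over the gaps, we find that jumps contribute exactly $F_{\Delta\varphi}(A)-\varphi(0)U$ to $GF_\varphi(A)$.

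Births occur at total rate $\la U$, always next to an occupied site. A birth either changes nothing, or adds a gap of length one at an end of $A$, or splits a gap of length $g\geq2$ into gaps of lengths $1$ and $g-1$. Since $\varphi(g-1)\leq\varphi(g)$, in each case $F_\varphi$ increases by at most $\varphi(1)$. So births contribute at most $\la\varphi(1)U=\varphi(0)U$, and they contribute nothing if $\la=0$.
\end{proof}

\subsection{A supermartingale}

\begin{proposition}[Expected number of particles]\label{Pmean}
For $0\leq\la<1$, $n\geq1$ and $t\geq0$,
\begin{equation}\label{mean}
\E\big|\eta^{[1,n]}_t\big|-1\leq(n-1)\frac{q(t)}{1-\la},
\end{equation}
with equality if $\la=0$.
\end{proposition}

\begin{proof}
For $g\in\N$, let $h_t(g)$ be the probability that $g+S$ does not visit $0$ during $[0,t]$. It is nondecreasing in $g$, with $h_t(0)=0$. For $g\geq1$ it satisfies $h_0(g)=1$ and the backward equation $\partial_th_t(g)=\Delta h_t(g)$. By the reflection principle, $h_t(1)=q(t)$. Since $h_t(g)$ is nonincreasing in $t$, we have $\Delta h_t\leq0$. So $h_t$ is concave, and
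\begin{equation}\label{concave}
h_t(g)\leq g\,q(t).
\end{equation}
Define
\[
\varphi_t(g):=(1-\la)\sum_{k=0}^\infty\la^kh_t(g+k)\qquad(g\in\N),
\]
so that $\varphi_t=h_t$ if $\la=0$. Then $\varphi_t$ takes values in $[0,1]$ and is nondecreasing in $g$. Since $h_t(0)=0$, shifting the summation index gives $\varphi_t(0)=\la\varphi_t(1)$. Thus Lemma~\ref{Lgap} applies to $\varphi_t$. Moreover, for $g\geq1$ we have $\varphi_0(g)=1$ and, differentiating term by term, $\partial_t\varphi_t(g)=\Delta\varphi_t(g)$.

Write $\eta_s=\eta^{[1,n]}_s$ and apply Dynkin's formula to $s\mapsto F_{\varphi_{t-s}}(\eta_s)$:
\begin{equation}\label{dynkin}
\E F_{\varphi_0}(\eta_t)-F_{\varphi_t}([1,n])
=\E\int_0^t\big(GF_{\varphi_{t-s}}-F_{\Delta\varphi_{t-s}}\big)(\eta_s)\,ds\leq0,
\end{equation}
with equality if $\la=0$. To justify the formula, stop the process when a particle first leaves $[-R,R]$, which gives a finite Markov chain, and let $R\to\infty$. Dominated convergence applies by Lemma~\ref{Lfin}, since $F_{\varphi_u}(A)$, $F_{\Delta\varphi_u}(A)$ and $GF_{\varphi_u}(A)$ are bounded in absolute value by a constant times $|A|$, uniformly in $u$.

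Finally, $F_{\varphi_0}(\eta_t)=|\eta_t|-1$ and $F_{\varphi_t}([1,n])=(n-1)\varphi_t(1)$. By \eqref{concave},
\[
\varphi_t(1)\leq(1-\la)\sum_{k=0}^\infty(k+1)\la^k\,q(t)=\frac{q(t)}{1-\la},
\]
again with equality if $\la=0$. Inserting this in \eqref{dynkin} gives \eqref{mean}.
\end{proof}

\subsection{Algebraic decay}

\begin{proof}[Proof of Theorem~\ref{Tdecay}]
Let $\la<1$. Taking $n=2$ in \eqref{mean}, we get
\[
\P\big[|\eta^{\{0,1\}}_t|\geq2\big]\leq\E\big|\eta^{\{0,1\}}_t\big|-1\leq\frac{q(t)}{1-\la}.
\]
Dividing \eqref{mean} by $n$ and letting $n\to\infty$, we get from Lemma~\ref{Lfin} that
\[
\P\big[0\in\eta^\Z_t\big]\leq\frac{q(t)}{1-\la}.
\]
For $\la=0$ all these inequalities are equalities; for the first one, note that $|\eta^{\{0,1\}}_t|\leq2$ in this case. Lemma~\ref{Lmon} then gives $r(t)\geq q(t)$ for every $\la\geq0$, which proves \eqref{sandwich}. Since $q$ is continuous and $0<q\leq1$, the bounds \eqref{power} follow from \eqref{qasym} and \eqref{sandwich}, with $c=\inf_{t\geq1}t^{1/2}q(t)$ and $C=2\sup_{t>0}t^{1/2}q(t)$.
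\end{proof}

\end{document}
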